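\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\DZ}{\mathsf{D}_{\mathrm{qc},Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hilb}{Hilb}

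\title[Descent of compact generation]{Descent of compact generation\\
by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hall and Rydh that compact generation
descends along separated quasi-finite flat covers of algebraic stacks, both for
quasi-coherent sheaves and for general presheaves of triangulated categories.
The proof is a single induction on the degree of the fibers of the cover. It
uses neither a d\'evissage theorem nor Mayer--Vietoris triangles. It also shows
that the Thomason condition descends by itself, with no crispness hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of the following theorem.

\begin{maintheorem}\label{thm:A}
Let $X$ be a quasi-compact and quasi-separated algebraic stack and let $\beta$
be a cardinal. Let $p\colon X'\to X$ be representable, separated, quasi-finite,
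faithfully flat and of finite presentation.
\begin{enumerate}
\item If $X'$ satisfies the $\beta$-Thomason condition, then so does $X$.
\item If $X'$ is $\beta$-crisp, then so is $X$.
\end{enumerate}
\end{maintheorem}

Call a triangulated category \emph{$\beta$-generated} if it is generated by at
most $\beta$ compact objects, and write $\Cl(X)$ for the set of closed subsets
of $|X|$ with quasi-compact complement. The \emph{$\beta$-Thomason condition}
asks that $\Dqc(X)$ be $\beta$-generated and that each $Z\in\Cl(X)$ be the
support of a perfect complex. That complex can then be chosen compact
(Lemma~\ref{lem:supports}). The stack $X$ is \emph{$\beta$-crisp} if the
condition holds for every $V$ that is representable, separated, \'etale and
quasi-compact over $X$.

Part (2) is due to Hall and Rydh \cite[Thm.~C]{HR17}. It follows by base change
from part (1), which we have not found in the literature. We also recover their
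two principal applications \cite[Thms.~A and~B]{HR17}.

\begin{corollary*}
Let $X$ be a quasi-compact and quasi-separated algebraic stack.
\begin{enumerate}
\item If the diagonal of $X$ is quasi-finite and separated, then $X$ satisfies
the $1$-Thomason condition.
\item If $X$ is a $\Q$-stack of s-global type, then $X$ satisfies the
$\aleph_0$-Thomason condition.
\end{enumerate}
\end{corollary*}

The most general form of the theorem of Hall and Rydh involves no tensor product
and no enhancement, and we prove it in that form. Let $\cD$ be the category of
stacks that are representable, separated, quasi-finite, flat and of finite
presentation over $X$, or its full subcategory of stacks \'etale over $X$. Let
$\T$ be a presheaf of triangulated categories on $\cD$, that is, a contravariant
$2$-functor. For $W'\to W$ in $\cD$ and $Z\in\Cl(W)$, put
\[
\T_Z(W')=\ker\bigl(\T(W')\to\T(W'\times_W(W\setminus Z))\bigr).
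\]
Consider the following conditions, in which all morphisms belong to $\cD$.
\begin{enumerate}
\item[(P1)] Each $\T(W)$ has small coproducts, and each pullback $f^*$ has a
right adjoint $f_*$ that preserves them.
\item[(P2)] If $f$ and $g$ have the same target and $g$ is flat, then the base
change map $g^*f_*\to f'_*g'^*$ of their cartesian square is an isomorphism.
\item[(P3)] If $f\colon W'\to W$ is an \'etale neighborhood of $Z\in\Cl(W)$,
then $f^*\colon\T_Z(W)\to\T_Z(W')$ is an equivalence.
\item[(P4)] If $q\colon W'\to W$ is finite and faithfully flat, then $q_*$ has
a conservative right adjoint $q^\times$ that preserves coproducts and maps
$\T_Z(W)$ into $\T_Z(W')$ for all $Z\in\Cl(W)$.
\end{enumerate}
Say that $\T$ is \emph{$\beta$-crisp at $W$} if $\T_Z(V)$ is $\beta$-generated
for all \'etale $V\to W$ in $\cD$ and all $Z\in\Cl(V)$.

\begin{maintheorem}\label{thm:B}
Let $X$ be a quasi-compact and quasi-separated algebraic stack, let $\T$ satisfy
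\textup{(P1)--(P4)}, and let $p\colon X'\to X$ be a surjective morphism in
$\cD$.
\begin{enumerate}
\item Suppose that $\T_Z(Y)$ is $\beta$-generated for all \'etale $Y\to X'$ in
$\cD$ and all $Z\in\Cl(X)$. Then $\T_Z(X)$ is $\beta$-generated for all
$Z\in\Cl(X)$.
\item If $\T$ is $\beta$-crisp at $X'$, then it is $\beta$-crisp at $X$.
\end{enumerate}
\end{maintheorem}

Part (2) contains \cite[Thm.~6.9]{HR17}, whose wording differs in three ways.
There the generators of $\T_Z(V)$ are required to be compact in $\T(V)$, which
is automatic (Lemma~\ref{lem:test}). The functor $q^\times$ is assumed to
commute with restriction to open substacks, which implies the last clause of
(P4). Finally, $\T$ may be defined on all representable $X$-stacks of finite
presentation, in which case we restrict it to $\cD$.

\subsection*{The method}
Let $X_d\subseteq X$ be the locus where the fiber of $p$ has degree at least
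$d$, and let $H_d\to X$ parametrize the open parts of $X'$ that are finite of
degree $d$. A fiber of degree exactly $d$ has just one such part, namely itself.
Hence $H_d\to X_d$ is, as it stands, an \'etale neighborhood of
$X_d\setminus X_{d+1}$. The universal family is finite and flat over $H_d$ and
\'etale over $X'$, so it supplies compact generators on $H_d$. With their help,
generators extend from $X_{d+1}$ to $X_d$, and each extension is the fiber of a
single morphism. We start with $X_d=\emptyset$ and finish with $X_1=X$.

\subsection*{Related results}
The proof in \cite{HR17} has two main components, and both are replaced here.

The first is Rydh's quasi-finite flat d\'evissage \cite[Thm.~6.1]{Ryd11}, which
is built on his \'etale d\'evissage. A later proof \cite[Thm.~D$'$]{HR18}
constructs a Nisnevich covering and then finds a splitting sequence for it, using
residual gerbes and approximation on stacks. Recent work still takes this route
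\cite{HLLP25,Lan26}. We use instead the explicit filtration of
Proposition~\ref{prop:filtration}. Its ingredients are old. The spaces $H_d$ are
the ones used in \cite[\S6]{Ryd11} and \cite[\S4]{HR18}, and this use of Hilbert
schemes goes back to Keel and Mori \cite{KM97}. For \'etale covers of algebraic
spaces, filtering by the size of the fibers is the method of Raynaud and Gruson
\cite[\S5.7]{RG71}.

The second is a calculus of Mayer--Vietoris triangles and of supports
\cite[\S\S5--6]{HR17}. Without an enhancement, constructing these triangles and
recognizing the glued object require a careful analysis of maps given by the
octahedral axiom \cite[Lem.~5.9]{HR17}. Proposition~\ref{prop:glue} avoids this
by descending one morphism whose target is supported on the closed stratum.

We keep the Thomason--Neeman localization theorem, which is used to extend
generators as in \cite{Nee96,BV03,Toe12,HR17}. We also keep the idea of pushing
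generators forward along finite flat covers \cite[Lem.~4.11]{Toe12},
\cite[Prop.~6.6]{HR17}. Testing compactness and generation on a localization
triangle is familiar; compare \cite[\S5]{Rou08} and \cite[\S3]{Lan26}. The two
lemmas of \S\ref{sec:qc} correspond to
\cite[Lems.~4.9 and 4.10, Thm.~4.14, Ex.~5.6]{HR17}. We prove them here, in part
by the same arguments.

\subsection*{Contents of this paper}
In \S\ref{sec:tri} we collect three facts on compact objects, and in
\S\ref{sec:degree} we construct the filtration. Theorem~\ref{thm:B} is proved in
\S\ref{sec:descent}. In \S\ref{sec:qc} we check that it applies to $\Dqc$, and
in \S\ref{sec:applications} we deduce Theorem~\ref{thm:A} and the Corollary.

\subsection*{Notations and assumptions}
Algebraic stacks are as in \cite{Stacks}. The category $\Dqc(X)$ is the unbounded
derived category of lisse-\'etale $\cO_X$-modules with quasi-coherent cohomology,
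and functors on it are derived. An \emph{\'etale neighborhood} of a closed subset
$Z$ is an \'etale morphism that is an isomorphism over $Z_{\mathrm{red}}$. All
triangulated categories have small coproducts, and all functors between them are
triangulated. A set of objects \emph{generates} if every nonzero object receives
a nonzero map from a shift of one of them.

\section{Triangulated categories}\label{sec:tri}

\begin{lemma}\label{lem:adjoint}
Let $L\colon\cS\to\cS'$ have a right adjoint $R$ that preserves coproducts. Then
$L$ preserves compact objects. If moreover $R$ is conservative and $\cS$ is
$\beta$-generated, then $\cS'$ is $\beta$-generated.
\end{lemma}

\begin{proof}
Both claims follow from $\Hom(LP,M)=\Hom(P,RM)$.
\end{proof}

A functor $j^*\colon\cS\to\cS_0$ is a \emph{smashing localization} if it has a
fully faithful right adjoint $j_*$ that preserves coproducts. Its kernel $\K$ is
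closed under coproducts, and each $M\in\cS$ lies in a distinguished triangle
\begin{equation}\label{eq:triangle}
\Gamma M\to M\to j_*j^*M\to\Gamma M[1],\qquad \Gamma M\in\K.
\end{equation}

\begin{lemma}\label{lem:test}
Let $j^*\colon\cS\to\cS_0$ be a smashing localization with kernel $\K$, and let
$E\in\cS$. If $j^*E$ is compact and $\Hom(E,-)$ preserves coproducts of objects
of $\K$, then $E$ is compact. In particular, compact objects of $\K$ are compact
in $\cS$.
\end{lemma}

\begin{proof}
Given objects $M_\lambda$, form the coproduct of their triangles
\eqref{eq:triangle}. The map
$\bigoplus\Hom(E,N_\lambda)\to\Hom(E,\bigoplus N_\lambda)$ is bijective for
$N_\lambda=\Gamma M_\lambda[n]$ by hypothesis. It is bijective for
$N_\lambda=j_*j^*M_\lambda[n]$ because $j_*$ preserves coproducts and $j^*E$ is
compact. By the five lemma it is bijective for $N_\lambda=M_\lambda$.
\end{proof}

\begin{theorem}[Thomason--Neeman]\label{thm:TN}
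Let $j^*\colon\cS\to\cS_0$ be a smashing localization with kernel $\K$. Suppose
that $\cS$ and $\K$ are compactly generated. Then for each compact $P\in\cS_0$
there is a compact $P'\in\cS$ with $j^*P'\cong P\oplus P[1]$.
\end{theorem}

This is \cite[Thm.~2.1]{Nee96}; see also \cite[Thm.~2.1 and Cor.~0.9]{Nee92}. To
match the formulation given there, note that $\cS_0\simeq\cS/\K$ because $j_*$ is
fully faithful, and that the generators of $\K$ are compact in $\cS$ by
Lemma~\ref{lem:test}.

\section{The degree filtration}\label{sec:degree}

Let $p\colon X'\to X$ be as in Theorem~\ref{thm:A}. By Zariski's Main Theorem
\cite[Thm.~A.2]{LMB}, $p$ is quasi-affine. The fiber over a point
$x\colon\Spec k\to X$ is a finite $k$-scheme, whose degree $\deg(x)$ depends only
on the image of $x$ in $|X|$. For $d\geq1$ and a scheme $T$ over $X$, put
\[
H_d(T)=\{\text{open subschemes of $X'_T$, finite locally free of degree $d$
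over $T$}\}.
\]
This is an fppf sheaf on schemes over $X$, so it defines a stack $H_d\to X$.

\begin{lemma}\label{lem:hilb}
The morphism $H_d\to X$ is representable, separated, \'etale and of finite
presentation.
\end{lemma}

\begin{proof}
The formation of $H_d$ commutes with base change. We may therefore assume that
$X$ is affine, and then that it is noetherian
\cite[8.8.2, 8.10.5, 11.2.6]{EGAIV}. Now $p$ is quasi-projective, so the Hilbert
scheme of points $B=\Hilb^d(X'/X)$ exists and is quasi-projective over $X$
\cite{Gro61}. An open subscheme of $X'_T$ that is finite over $T$ is also closed,
because $p$ is separated. Thus $H_d$ is a subfunctor of $B$.

Let $C\subseteq X'_B$ be the universal closed subscheme and $I$ its ideal. For
$T\to B$, the ideal of $C_T$ is the pullback of $I$, since $C$ is flat over $B$.
Hence $C_T$ is an open subscheme of $X'_T$ if and only if $T$ avoids the image of
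$C\cap\supp I$ in $B$. This image is closed, since $C\to B$ is finite. So $H_d$
is an open subscheme of $B$.

Finally, let $T_0\subseteq T$ be a nilpotent thickening. Then $X'_{T_0}$ and
$X'_T$ have the same open subsets. An open subscheme is flat and locally of
finite presentation over the base, and neither its finiteness nor its degree is
affected by the thickening. Thus $H_d(T)=H_d(T_0)$, and $H_d$ is \'etale over
$X$.
\end{proof}

\begin{proposition}\label{prop:filtration}
The subsets $X_d=\{x:\deg(x)\geq d\}$ form a finite filtration
\[
X=X_1\supseteq X_2\supseteq\dots\supseteq X_n=\emptyset
\]
by quasi-compact open substacks. For each $d\geq 1$ there is a commutative diagram
\[
\xymatrix{Y_d\ar[r]^{q}\ar[d] & H_d\ar[r]^{f} & X_d\ar[d]\\
X'\ar[rr]^{p} && X}
\]
in which $f$ is an \'etale neighborhood of $X_d\setminus X_{d+1}$, the morphism
$q$ is finite locally free of degree $d$, and $Y_d\to X'$ is \'etale.
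\end{proposition}

\begin{proof}
We have $X_1=X$ because $p$ is surjective. The degree is bounded: over a smooth
affine cover of $X$, Zariski's Main Theorem makes $X'$ open in a finite scheme.

For a field-valued point $x$, the set $H_e(x)$ is empty if $\deg(x)<e$, and has
exactly one element if $\deg(x)=e$. It follows that $X_d$ is the union of the
images of the finitely many nonempty $H_e$ with $e\geq d$. So $X_d$ is open and
quasi-compact by Lemma~\ref{lem:hilb}. It also follows that over
$(X_d\setminus X_{d+1})_{\mathrm{red}}$ the \'etale morphism $H_d\to X_d$ is
radicial and surjective, hence an isomorphism \cite[17.9.1]{EGAIV}.

Let $Y_d\subseteq X'\times_XH_d$ be the universal open substack. It is finite
locally free of degree $d$ over $H_d$ by definition, and \'etale over $X'$
because $H_d$ is \'etale over $X$.
\end{proof}

\begin{example}
If $X'$ is the disjoint union of open substacks $U_1,\dots,U_m$, then $X_d$ is
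the union of their $d$-fold intersections, and $Y_d=H_d$ is the disjoint union of
these intersections.
\end{example}

\section{Descent of compact generation}\label{sec:descent}

In this section $\T$ satisfies (P1)--(P4). We begin with three consequences of
the axioms.
\begin{enumerate}
\item[(a)] If $j\colon U\to W$ is an open immersion in $\cD$, then $j^*$ is a
smashing localization. Indeed $U\times_WU=U$, so $j^*j_*\cong\mathrm{id}$ by
(P2).
\item[(b)] Pullbacks preserve the subcategories $\T_Z$, and by (P2) so do
pushforwards. In particular, the inverse of the equivalence in (P3) is $f_*$, and
the unit $N\to f_*f^*N$ is an isomorphism for $N\in\T_Z(W)$.
\item[(c)] We have $\T_Z(W)\cap\T_{Z'}(W)=\T_{Z\cap Z'}(W)$ for
$Z,Z'\in\Cl(W)$. Indeed, if $U$ and $U'$ are the complements, then
$U'\to U\cup U'$ is an \'etale neighborhood of the complement of $U$. By (P3), an
object that vanishes on $U$ and on $U'$ vanishes on $U\cup U'$.
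\end{enumerate}

\begin{proposition}\label{prop:glue}
Let $f\colon H\to W$ in $\cD$ be an \'etale neighborhood of $F\in\Cl(W)$, and let
$U=W\setminus F$. If $\T(U)$, $\T(H)$ and $\T_F(H)$ are $\beta$-generated, then
so is $\T(W)$.
\end{proposition}

\begin{proof}
Form the cartesian square
\[
\xymatrix{U'\ar[r]^{j'}\ar[d]_{g} & H\ar[d]^{f}\\ U\ar[r]^{j} & W.}
\]
By (b), the functor $f^*$ induces a bijection
\begin{equation}\label{eq:excision}
\Hom(E,N)\cong\Hom(f^*E,f^*N)\qquad\text{for all }E\in\T(W),\ N\in\T_F(W).
\end{equation}
So by Lemma~\ref{lem:test}, an object $E$ is compact as soon as $j^*E$ and $f^*E$
are.

Let $P\in\T(U)$ be compact and put $Q=P\oplus P[1]$. We extend $Q$ to a compact
object of $\T(W)$. The object $g^*P$ is compact by Lemma~\ref{lem:adjoint}, so
Theorem~\ref{thm:TN} gives a compact $P'\in\T(H)$ with $j'^*P'\cong g^*Q$. By
(P2) we have $j'_*j'^*P'\cong f^*j_*Q$. By (P3) we have
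$\Gamma P'[1]\cong f^*N$ for some $N\in\T_F(W)$. After rotation, the triangle
\eqref{eq:triangle} of $P'$ thus reads
\[
P'\to f^*j_*Q\xrightarrow{\ a\ }f^*N\to P'[1].
\]
By \eqref{eq:excision}, $a=f^*b$ for some $b\colon j_*Q\to N$. Complete $b$ to a
distinguished triangle
\[
E_P\to j_*Q\xrightarrow{\ b\ }N\to E_P[1].
\]
Then $f^*E_P\cong P'$ and $j^*E_P\cong Q$. In particular, $E_P$ is compact.

Let $P$ run through at most $\beta$ compact generators of $\T(U)$, and $G$
through at most $\beta$ compact generators of $\T_F(W)\simeq\T_F(H)$. The objects
$G$ are compact in $\T(W)$ by Lemma~\ref{lem:test}. Suppose that $M\in\T(W)$
receives no nonzero map from a shift of any $G$ or $E_P$. Since $j^*G=0$, the
triangle \eqref{eq:triangle} gives $\Hom(G[i],\Gamma M)=\Hom(G[i],M)=0$ for all
$i$. Hence $\Gamma M=0$ and $M\cong j_*j^*M$. Then
\[
\Hom(P[i]\oplus P[i+1],j^*M)=\Hom(E_P[i],M)=0
\]
for all $P$ and $i$, so $j^*M=0$ and $M=0$. Thus the $E_P$ and the $G$ generate
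$\T(W)$. To obtain at most $\beta$ generators, index both families by $\beta$,
padding with zeros, and take termwise direct sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Fix $Z\in\Cl(X)$ and consider the presheaf $\cS=\T_Z$ on $\cD$. It inherits
(P1)--(P4), because the functors $f^*$, $f_*$ and $q^\times$ all preserve $\T_Z$.
We have $\cS(\emptyset)=0$. By the hypothesis and (c), the categories $\cS(Y)$
and $\cS_F(Y)=\T_{Z\cap F}(Y)$ are $\beta$-generated for all \'etale $Y\to X'$ in
$\cD$ and all $F\in\Cl(X)$.

The stacks $X_d$, $H_d$ and $Y_d$ of Proposition~\ref{prop:filtration} belong to
$\cD$; note that $Y_d$ is \'etale over $X$ if $X'$ is. Put
$F=|X|\setminus|X_{d+1}|$. By (P4), Lemma~\ref{lem:adjoint} applies to
\[
q_*\colon\cS(Y_d)\to\cS(H_d)\qquad\text{and}\qquad
q_*\colon\cS_F(Y_d)\to\cS_F(H_d),
\]
so both targets are $\beta$-generated. By Proposition~\ref{prop:glue}, if
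$\cS(X_{d+1})$ is $\beta$-generated, then so is $\cS(X_d)$. Since $\cS(X_n)=0$,
descending induction shows that $\cS(X_1)=\T_Z(X)$ is $\beta$-generated.

(2) Let $V\to X$ be \'etale in $\cD$. A stack $Y$ in $\cD$ that is \'etale over
$X'\times_XV$ is \'etale over $X'$, and members of $\Cl(V)$ pull back to members
of $\Cl(Y)$. So (1) applies to the cover $X'\times_XV\to V$ and the restriction
of $\T$ to stacks over $V$.
\end{proof}

\section{Quasi-coherent sheaves and supports}\label{sec:qc}

All stacks in this section are quasi-compact and quasi-separated. We use the
following foundational facts.
\begin{enumerate}
\item[(Q1)] If $f$ is representable, then the functor $f^*$ on $\Dqc$ has a right
adjoint $f_*$ that preserves coproducts, commutes with flat base change, and
satisfies $f_*f^*\cong f_*\cO\otimes-$. If $f$ is quasi-affine, then $f_*$ is
conservative.
\item[(Q2)] The category $\Dqc(W)$ is well generated \cite[Thm.~B.1]{HNR19}.
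Hence every coproduct-preserving functor out of it has a right adjoint
\cite[Thm.~8.4.4]{Nee01}.
\item[(Q3)] On an affine scheme, the compact objects are the perfect complexes
\cite[Tag~07LT]{Stacks}. The support of a perfect complex on $W$ is the set of
points where its derived fiber is nonzero. It lies in $\Cl(W)$ and commutes with
pullback (apply \cite[Lem.~3.3]{Tho97} on a smooth chart).
\end{enumerate}
For algebraic spaces, the first sentence of (Q1) is
\cite[Tags~08FA, 08FB, 08IN, 08IR]{Stacks}. It passes to stacks by cohomological
descent \cite[Ex.~2.2.5]{LO08}: by flat base change for spaces, the termwise
pushforward over a smooth hypercover is cartesian, so $f_*$ is computed on smooth
charts. The second sentence holds for open immersions and for affine morphisms,
hence for their composites.

\begin{lemma}\label{lem:axioms}
The presheaf $\Dqc$ on $\cD$ satisfies \textup{(P1)--(P4)}.
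\end{lemma}

\begin{proof}
Conditions (P1) and (P2) are contained in (Q1).

For (P3), note that $f$ is separated and \'etale, so
$W'\times_WW'=W'\amalg R$, where the first summand is the diagonal. No point of
$R$ lies over $Z$. If $M\in\DZ(W')$, then $\mathrm{pr}_1^*M$ therefore vanishes
on $R$, and the counit $f^*f_*M\cong\mathrm{pr}_{2*}\mathrm{pr}_1^*M\to M$ is an
isomorphism. If $N\in\DZ(W)$, it follows that the cone of the unit
$N\to f_*f^*N$ vanishes on $W'$. It also vanishes on $W\setminus Z$, so it is
zero.

For (P4), the adjoint $q^\times$ exists by (Q2). The sheaf $A=q_*\cO_{W'}$ is a
vector bundle of everywhere positive rank. Passing to right adjoints in
$q_*q^*\cong A\otimes-$ gives
\[
q_*q^\times\cong A^\vee\otimes-.
\]
The right-hand side is conservative and preserves coproducts and $\DZ$. By (Q1),
$q_*$ preserves coproducts, is conservative, and detects vanishing over
$W\setminus Z$. Hence $q^\times$ is conservative and preserves coproducts and
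$\DZ$.
\end{proof}

\begin{lemma}\label{lem:supports}
Let $W$ be an algebraic stack and let $Z\in\Cl(W)$.
\begin{enumerate}
\item If $\Dqc(W)$ is $\beta$-generated and $Z$ is the support of a perfect
complex $P$, then $\DZ(W)$ is $\beta$-generated.
\item If $\DZ(W)$ is compactly generated, then $Z$ is the support of a perfect
complex that is compact in $\Dqc(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $P\otimes-\colon\Dqc(W)\to\DZ(W)$ has the right adjoint
$P^\vee\otimes-$, which preserves coproducts. By Lemma~\ref{lem:adjoint}, it
suffices to show that $M\in\DZ(W)$ vanishes if $P^\vee\otimes M$ does.

This is smooth-local, so let $W=\Spec A$. Write $P=P_0\otimes_{A_0}A$ with $P_0$
perfect over a noetherian subring $A_0$, and let $\mathfrak p\in\Spec A_0$. If
$\mathfrak p\notin\supp P_0$, then $M$ vanishes over a neighborhood of
$\mathfrak p$. If $\mathfrak p\in\supp P_0$, then
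$M\otimes_{A_0}\kappa(\mathfrak p)$ is killed by tensoring with the nonzero
complex of vector spaces $P_0^\vee\otimes_{A_0}\kappa(\mathfrak p)$. In both
cases $M\otimes_{A_0}\kappa(\mathfrak p)=0$. A complex over a noetherian ring
whose derived fibers all vanish is zero \cite[Lem.~2.12]{Nee92b}, so $M=0$.

(2) Let $\{G_\lambda\}$ be compact generators of $\DZ(W)$. They are compact in
$\Dqc(W)$ by Lemma~\ref{lem:test}. Their pullbacks to a smooth affine cover are
compact by (Q1) and Lemma~\ref{lem:adjoint}, so they are perfect. If
$z\colon\Spec k\to W$ is a point of $Z$, then $z_*k$ is a nonzero object of
$\DZ(W)$. By adjunction, $z^*G_\lambda\neq0$ for some $\lambda$. Thus
$Z=\bigcup\supp G_\lambda$. On the affine cover all these sets are constructible,
and the constructible topology is quasi-compact \cite[Tag~0901]{Stacks}. So
finitely many of the supports cover $Z$, and we take the direct sum of the
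corresponding $G_\lambda$.
\end{proof}

\section{Locality of the Thomason condition and applications}
\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) Take for $\cD$ the quasi-finite flat category. Let $Y\to X'$ be \'etale in
$\cD$ and let $Z\in\Cl(X)$. The morphism $Y\to X'$ is quasi-affine by Zariski's
Main Theorem, so $\Dqc(Y)$ is $\beta$-generated by (Q1) and
Lemma~\ref{lem:adjoint}. A perfect complex on $X'$ with support $p^{-1}(Z)$ pulls
back to a perfect complex on $Y$ whose support is the preimage of $Z$. Hence
$\DZ(Y)$ is $\beta$-generated by Lemma~\ref{lem:supports}(1).

By Lemma~\ref{lem:axioms} and Theorem~\ref{thm:B}(1), $\DZ(X)$ is
$\beta$-generated for every $Z\in\Cl(X)$. The case $Z=|X|$ is the first half of
the Thomason condition, and Lemma~\ref{lem:supports}(2) gives the second.

(2) For $V\to X$ representable, separated, \'etale and quasi-compact, apply (1)
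to $X'\times_XV\to V$.
\end{proof}

\begin{proof}[Proof of the Corollary]
In each case we find a cover to which Theorem~\ref{thm:A}(1) applies.

(1) There is a scheme $X'$ and a surjection $p\colon X'\to X$ that is flat,
locally quasi-finite and locally of finite presentation
\cite[Tag~06MF]{Stacks}. As $X$ is quasi-compact, we may take $X'$ affine. Then
$p$ is quasi-compact and separated, because the diagonal of $X$ is. An affine
scheme satisfies the $1$-Thomason condition: its structure sheaf is a compact
generator, and Koszul complexes provide the supports.

(2) That $X$ is of s-global type means that there is a representable, separated
and finitely presented \'etale surjection $X'=[V/\GL_N]\to X$ with $V$ a
quasi-affine scheme. The category $\Dqc(B\GL_{N,\Q})$ is compactly generated by
the countably many irreducible representations (see \cite[\S3.3]{BFN10}). The
morphism $\pi\colon X'\to B\GL_{N,\Q}$ is quasi-affine, so $\Dqc(X')$ is
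$\aleph_0$-generated by (Q1) and Lemma~\ref{lem:adjoint}.

Let $I$ be a quasi-coherent ideal defining $Z\in\Cl(X')$. Since $\pi$ is
quasi-affine, $I$ is a quotient of the underived $\pi^*\pi_*I$, which is a direct
sum of vector bundles. Some finite subsum $E\to I\subseteq\cO_{X'}$ surjects onto
the structure sheaf over the quasi-compact stack $X'\setminus Z$. The Koszul
complex of $E\to\cO_{X'}$ is then perfect with support $Z$.
\end{proof}

\end{document}
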